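\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RC}{\mathit{RC}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\ctx}{\mathrm{ctx}}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\FT}{\ensuremath{\mathsf{ELTL_{FT}}}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\loc}[1]{\mathtt{#1}}

\title{Threshold Automata and Full \LTL}
\author{Claude}
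\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Threshold automata describe fault-tolerant distributed algorithms run by an
unbounded number of processes. Their parameterized model-checking problem has
been solved for a fragment of \LTL{} with no until modality and almost no
disjunction. We show that it is decidable, and \PSPACE-complete, for all of
\LTL{} in the setting of Konnov, Lazi\'c, Veith and Widder, where shared
variables are not incremented on cycles and several processes may take a rule
in one step. A property that fails does so with at most exponentially many
processes, and the parameter values for which it holds form an effectively
Presburger-definable set. The problem becomes undecidable if either feature of
the setting is given up. Finally, we transfer the positive results to the
interleaving semantics for formulas that tolerate the splitting of steps.
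\end{abstract}

\section{Introduction}

Many fault-tolerant distributed algorithms let a process move once it has heard
from sufficiently many others, say $n-t$ out of $n$. Threshold automata
\cite{KVW17} model this pattern. Every process runs a copy of one finite
automaton, shared variables count the messages sent, and rules compare these
variables with linear expressions in the parameters. A \emph{resilience
condition} such as $n>3t$ tells which parameter values are admissible. The
parameterized model-checking problem asks whether a property holds for all of
them.

For temporal properties, Konnov, Lazi\'c, Veith and Widder \cite{KLVW17}
require the negated specification to lie in a fragment of \LTL{} called \FT.
Its formulas are built with conjunction, $\mathsf F$ and $\mathsf G$ from
statements that a set of locations is empty or inhabited, possibly under a
premise on the shared variables. Their method reorders a run so as to bring
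together the steps that use the same rule, and the fragment is designed to
survive this operation. An until formula need not survive it, nor need an
invariant saying that two locations are never inhabited together. To our
knowledge, it has remained open whether model checking is decidable for the
whole of \LTL.

We answer this question positively in the setting of \cite{KLVW17}, which has
two features. Automata are \emph{canonical}, meaning that rules on cycles do not
increment shared variables. Steps are \emph{accelerated}, meaning that any
number of processes may take the same rule at once. We place no restriction on
the shape of cycles or on the linear resilience condition. We prove that a
violated \LTL{} property is violated by a system with at most exponentially many
processes, that exponentially many may be needed, and that model checking is
\PSPACE-complete. We also show how to compute the weakest resilience condition
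under which a property holds. Both features of the setting are necessary:
without either of them, already reachability under a propositional invariant is
undecidable. When processes move one at a time, the positive results still
hold for the formulas that tolerate the splitting of accelerated steps.

Since runs cannot be reordered, we shorten them by cutting out segments. The
difficulty is that a cut changes the number of messages sent. We divide the
processes into a small group, which meets all numerical constraints by itself,
and a crowd, whose net contribution to these constraints is zero. The crowd may
be huge, and it cannot be discarded, because the formula sees the locations it
inhabits. We show that remembering one past history per inhabited location
confines the effect of a cut to a suitable vector space. This effect can then be
cancelled by replicating a few chosen trajectories.

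The closest earlier result is due to Balasubramanian, Esparza and Lazi\'c
\cite{BEL20}. They express the reachability relation in existential Presburger
arithmetic, and prove \NP-completeness for \FT{} under a
\emph{multiplicativity} assumption, which allows runs to be scaled up. They use
the interleaving semantics and do not assume canonicity. The recent tool TACO
\cite{TACO} handles the safety part of \FT. Other kinds of guards and updates
are examined in \cite{KKW18}, round-based algorithms in \cite{BEJSV24,BGR26},
and the synthesis of thresholds in \cite{Bal23}. Several of our ingredients are
known. Runs are divided at the points where a monotone counting constraint
changes its truth value in \cite{LMP13}, and in \cite{KVW17} for threshold
automata. Decomposing a run into trajectories that can be duplicated is common
in parameterized verification, see for instance \cite{ERW19}. The
undecidability of linear-time properties that observe markings is classical for
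Petri nets \cite{Esp97}, and our negative results follow that pattern.

Section~\ref{sec:def} fixes the model and the logic. Section~\ref{sec:size}
bounds the size of counterexamples, and Section~\ref{sec:mc} derives the
complexity of model checking together with the undecidability results.
Section~\ref{sec:rc} deals with resilience conditions and
Section~\ref{sec:ext} with the interleaving semantics.

\section{Definitions}
\label{sec:def}

\subsection{Models}

Let $\Gamma$ and $\Pi$ be finite sets of \emph{shared variables} and
\emph{parameters}, all ranging over $\Nat$. A \emph{threshold} is an inequality
\[
  \sum_{x\in\Gamma} a_x\, x \;\geq\; a_0+\sum_{\pi\in\Pi} a_\pi\,\pi
\]
with rational coefficients and $a_x\geq 0$ for all $x\in\Gamma$. A \emph{guard}
is a conjunction of thresholds and negated thresholds. Numbers are written in
binary.

\begin{defi}
A \emph{threshold automaton} is a tuple $\A=(L,I,\Gamma,\Pi,R,\RC,N)$. Here $L$
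is a finite set of locations, $I\subseteq L$ is the set of initial locations,
and $R$ is a finite set of \emph{rules} $(\ell,\ell',\gamma,u)$ with source
$\ell$, target $\ell'$, guard $\gamma$ and update $u\in\Nat^\Gamma$. The
\emph{resilience condition} $\RC$ is an existential Presburger formula over
$\Pi$, whose atoms are linear inequalities. The number of processes is given by
$N$, an affine function of the parameters with integer coefficients. The
automaton is \emph{canonical} if every rule lying on a cycle of the graph
$(L,R)$, self-loops included, has update $0$.
\end{defi}

A \emph{configuration} is a triple
$(\kappa,g,p)\in\Nat^L\times\Nat^\Gamma\times\Nat^\Pi$, where $\kappa(\ell)$ is
the number of processes in $\ell$. It is \emph{initial} if $p\models\RC$,
$g=0$, $\sum_\ell\kappa(\ell)=N(p)$, and $\kappa$ vanishes outside $I$. A
\emph{step} applies a rule $(\ell,\ell',\gamma,u)$ with a \emph{factor}
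$m\geq1$. It requires that $\kappa(\ell)\geq m$ and that
$(g+iu,p)\models\gamma$ for $0\leq i<m$. It moves $m$ processes from $\ell$ to
$\ell'$ and replaces $g$ by $g'=g+mu$. A \emph{run} is an infinite sequence of
consecutive steps from an initial configuration. An \emph{interleaving run} is
one in which every factor is $1$.

\begin{rem}
\label{rem:guard}
For fixed $p$, a true threshold stays true when $g$ increases. Hence the guard
of a step only has to be checked at $g$ and at $g'-u$.
\end{rem}

\begin{rem}
Runs are as in \cite{KLVW17}, and interleaving runs as in \cite{BEL20}. The
former paper also allows the factor $0$. When there is at least one process,
this amounts to adding an unguarded self-loop with update $0$ to every location.
\end{rem}

\subsection{Specifications}

\begin{defi}
The formulas of \LTL{} over $\A$ are given by
\[
 \varphi,\psi ::= \ell \mid \vartheta \mid \neg\varphi \mid \varphi\wedge\psi
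 \mid \X\varphi \mid \varphi\U\psi ,
\]
where $\ell\in L$ and $\vartheta$ is any threshold. The atom $\ell$ holds in a
configuration if $\kappa(\ell)>0$, in which case $\ell$ is \emph{inhabited}.
\end{defi}

Formulas are interpreted as usual on the sequence of configurations of a run,
and we use the customary abbreviations, including $\mathsf F$ and $\mathsf G$.
We write $\Sat(\A,\varphi)$ for the set of $p\in\Nat^\Pi$ such that some run
with parameters $p$ satisfies $\varphi$, and $\Sat_1(\A,\varphi)$ for the
corresponding set for interleaving runs. The \emph{model-checking problem} asks
whether all runs satisfy $\varphi$, that is, whether $\Sat(\A,\neg\varphi)$ is
empty.

Let $\Theta$ be the set of thresholds occurring in $\A$ or $\varphi$. The
\emph{context} $\ctx(g,p)\subseteq\Theta$ consists of those that are true at
$(g,p)$. It determines the truth value of every guard, and it can only grow
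along a run. The \emph{letter} of a configuration is the pair $(S,C)$ formed by
its set of inhabited locations and its context. The sequences of letters
satisfying $\varphi$ are accepted by a nondeterministic B\"uchi automaton with
$2^{O(|\varphi|)}$ states, whose transitions, initial states and accepting
states can be recognized in polynomial space \cite{VW94}.

\subsection{Examples of specifications}

The negations of the following specifications fall outside the grammar of \FT.
\begin{enumerate}
\item The formula $\neg(\loc{undecided}\U\loc{commit})$ says that a commit is
  always preceded by a moment at which nobody is undecided.
\item The formula
  $\G\neg(\loc{recovering}\wedge\loc{electing})\Rightarrow\F\neg\loc{waiting}$
  promises progress, provided that recoveries and elections never overlap.
\item The formula
  $\G\big(\loc{suspecting}\Rightarrow(\loc{suspecting}\U\loc{crashed})\big)
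  \Rightarrow\F\loc{decided}$ promises a decision, provided that every period of
  suspicion lasts until some process has crashed.
\end{enumerate}

\section{Size of counterexamples}
\label{sec:size}

In this section we fix a canonical automaton $\A$, a formula $\varphi$, and a
B\"uchi automaton $\B$ for $\varphi$ as above. A number is \emph{small} if its
absolute value is at most $2^{f(|\A|+|\varphi|)}$, where $f$ is a polynomial
that may vary from one statement to the next but does not depend on $\A$ or
$\varphi$. A vector is small if its entries are, and a multiset is small if its
cardinality is. A product of polynomially many small numbers is small.

\begin{thm}
\label{thm:cutoff}
If $\Sat(\A,\varphi)$ is not empty, then it contains a small vector.
\end{thm}

We first separate what the formula observes in a run from the numerical
constraints on it. The theorem is then proved in Section~\ref{sec:upper}.

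\subsection{Charts}

\begin{defi}
A \emph{skeleton} consists of contexts $C_0,\dots,C_k$ with
$k\leq2|\Theta|+2$, an index $h$ with $1\leq h<k$, and a rule $\hat r_j$ for
every $j$ such that $C_{j-1}\neq C_j$. Such an index $j$ is called a
\emph{switch}.
\end{defi}

\begin{defi}
A \emph{chart} of length $T$ for this skeleton consists of \emph{marks}
$0=t_0<\dots<t_k=T$, rules $r_1,\dots,r_T$, sets $S_0,\dots,S_T\subseteq L$, and
states $q_0,\dots,q_T$ of $\B$. Writing $C(t)=C_j$ when $t_j\leq t<t_{j+1}$, we
require the following.
\begin{enumerate}
\item $S_0\subseteq I$, and $C(t-1)$ satisfies the guard of $r_t$ for
  $1\leq t\leq T$.
\item If $j$ is a switch, then $t_j=t_{j-1}+1$ and $r_{t_j}=\hat r_j$.
\item The state $q_0$ is initial, $\B$ can move from $q_t$ to $q_{t+1}$ on the
  letter $(S_t,C(t))$ for $0\leq t<T$, and $q_{t_h}=q_T$ is accepting.
\end{enumerate}
\end{defi}

The \emph{graph} of a chart has a node $(\ell,t)$ at \emph{level} $t$ for each
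$\ell\in S_t$. Between levels $t-1$ and $t$ it has the following edges, whenever
their endpoints are nodes: an \emph{idle edge} from $(\ell,t-1)$ to $(\ell,t)$
for each $\ell$, and one \emph{firing edge} from the source to the target of
$r_t$. If $r_t$ is a self-loop, its firing edge is parallel to an idle edge and
distinct from it.

A \emph{thread} is a path from level $0$ to level $T$, and a \emph{population}
is a finite multiset of threads. A population \emph{covers} the chart if every
node lies on one of its threads and, for each $t\geq1$, one of its threads
enters level $t$ by a firing edge.

Let $d=k(|L|+|\Gamma|)$, and write the vectors of $\Nat^d$ as
$(\bar\kappa_j,\bar g_j)_{1\leq j\leq k}$ with $\bar\kappa_j\in\Nat^L$ and
$\bar g_j\in\Nat^\Gamma$. An edge $e$ entering the node $(\ell,t)$ has a
\emph{weight} $w(e)\in\Nat^d$, defined as follows:
\begin{itemize}
\item its component $\bar\kappa_j$ is the unit vector of $\ell$ if $t=t_j$, and
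  $0$ otherwise;
\item its component $\bar g_j$ is the update of $r_t$ if $e$ is a firing edge
  and $t\leq t_j$, and $0$ otherwise.
\end{itemize}
Weights extend additively to paths and to populations. The firing edges of a
path spell a walk in $(L,R)$, and a rule that occurs twice in a walk lies on a
cycle. Since $\A$ is canonical, it follows that
\begin{equation}
\label{eq:bounded}
  \text{every path has its weight in } \{0,\dots,M\}^d,
\end{equation}
where the small number $M$ is one plus the sum of all entries of all updates.

Finally, let $\Psi(v,p)$ be the conjunction of the following conditions on
$v=(\bar\kappa_j,\bar g_j)_j$ and $p$, with the convention $\bar g_0=0$:
\begin{itemize}
\item[(a)] $p\models\RC$ and $\sum_\ell\bar\kappa_k(\ell)=N(p)$;
\item[(b)] $\ctx(\bar g_j,p)=C_j$ for $0\leq j\leq k$;
\item[(c)] $(\bar g_j-u,p)\models\gamma$ for every switch $j$, where $\gamma$
  and $u$ are the guard and update of $\hat r_j$;
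\item[(d)] $(\bar\kappa_h,\bar g_h)=(\bar\kappa_k,\bar g_k)$.
\end{itemize}
This is an existential Presburger formula of polynomial size. It depends on the
skeleton, but not on the chart.

\begin{lem}
\label{lem:chart}
We have $p\in\Sat(\A,\varphi)$ if and only if, for some skeleton, some chart is
covered by a population $P$ such that $\Psi(w(P),p)$ holds.
\end{lem}

\begin{proof}
Take a run with parameters $p$ that satisfies $\varphi$, and an accepting run
$q_0q_1\cdots$ of $\B$ on its letters. Give names to the processes, choosing at
each step which of them move. A process takes each rule with a non-zero update
at most once, so the run visits finitely many configurations. Hence there are
times $1\leq t<T$ with the same configuration and the same accepting state.

Mark $0$, $t$, $T$, and both ends of each of the first $T$ steps that changes
the context. There are at most $|\Theta|$ such steps. Let $h$ be the index of
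the mark $t$. The contexts, rules, inhabited sets and states of this prefix form
a skeleton and a chart. The trajectories of the processes form a covering
population $P$, and $w(P)$ lists the values of $\kappa$ and $g$ at the marks
$t_1,\dots,t_k$. Thus $\Psi(w(P),p)$ holds.

Conversely, suppose that $P$ covers a chart and that $\Psi(w(P),p)$ holds. Let
$\kappa_t(\ell)$ be the number of its threads through $(\ell,t)$, and $m_t\geq1$
the number that enter level $t$ by the firing edge. Let $g_0=0$ and
$g_t=g_{t-1}+m_tu_t$, where $u_t$ is the update of $r_t$. Then
$w(P)=(\kappa_{t_j},g_{t_j})_j$, and the set inhabited under $\kappa_t$ is
$S_t$. By (a), the configuration $(\kappa_0,g_0,p)$ is initial.

We have $\ctx(g_t,p)=C(t)$ for all $t<T$. At a mark this is (b). If
$t_j<t<t_{j+1}$, then $j+1$ is not a switch, and the equality follows from
$g_{t_j}\leq g_t\leq g_{t_{j+1}}$. Consequently the guard of $r_t$ holds at
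$g_{t-1}$. It also holds at $g_t-u_t$. At a switch this is (c), and otherwise
$g_{t-1}\leq g_t-u_t\leq g_t$ all have the same context. By
Remark~\ref{rem:guard}, applying $r_t$ with factor $m_t$ is a step from
$(\kappa_{t-1},g_{t-1},p)$ to $(\kappa_t,g_t,p)$. By (d), the steps between
$t_h$ and $T$ can be repeated forever. The resulting run is accepted by $\B$.
\end{proof}

\subsection{Upper bound}
\label{sec:upper}

Suppose that $\Sat(\A,\varphi)\neq\emptyset$, and take a skeleton, a chart, $P$
and $p$ from Lemma~\ref{lem:chart}. Choose witnesses for the quantified
variables of $\Psi$, and record the truth value of each atom. After clearing
denominators and adding slack variables, these truth values are expressed by a
system
\begin{equation}
\label{eq:system}
  A\,v+B\,y=c .
\end{equation}
The vector $y$ ranges over natural numbers and lists the parameters, the
quantified variables and the slack variables. The system has polynomially many
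rows and columns, and small integer coefficients. It has a solution with
$v=w(P)$, and each of its solutions satisfies $\Psi$.

We keep the skeleton and the system fixed. A chart is \emph{feasible} if it has
a covering population $P$ such that $A\,w(P)+By=c$ for some $y$.

We use the following bound of Pottier \cite{Pot91}. Let $E$ be an integer matrix
with $m$ rows, in each of which the absolute values sum to at most $\nu$. Then
every componentwise minimal non-zero solution of $Ez=0$ in natural numbers
satisfies $\|z\|_1\leq(1+\nu)^m$.

\begin{lem}
\label{lem:sub}
If $A\,w(P)+By=c'$ for a population $P$ and a small vector $c'$, then there are
a small sub-multiset $X\subseteq P$ and a small vector $y_0\leq y$ such that
$A\,w(X)+By_0=c'$.
\end{lem}

\begin{proof}
Group the threads of $P$ by weight. By \eqref{eq:bounded}, the equation takes
the form $Ez=c'$, where $E$ has the columns of $B$ and one column $Av$ for each
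$v\in\{0,\dots,M\}^d$. Let $z_0\leq z$ be a minimal solution. Then $(z_0,1)$ is
a minimal non-zero solution of the homogeneous system with matrix
$(E\mid-c')$. This matrix has small entries, a small number of columns and
polynomially many rows, so $\|z_0\|_1$ is small. The vector $z_0$ gives $y_0$
and tells how many threads of each weight to put in $X$.
\end{proof}

The group $X$ need not cover the chart, and the number of threads needed to do
so may grow with its length. The main step is therefore to bound that length.

\begin{lem}
\label{lem:short}
Some feasible chart has small length.
\end{lem}

\begin{proof}
Take a feasible chart of minimal length $T$, with $P$ and $y$ as in the
definition. Lemma~\ref{lem:sub}, with $c'=c$, gives $P=X+Z$ and $y=y_0+y_1$ such
that $X$ is small and
\begin{equation}
\label{eq:split}
  A\,w(X)+By_0=c,\qquad A\,w(Z)+By_1=0 .
\end{equation}
Let $H$ be the subgraph formed by the nodes and edges of the threads of $Z$. Let
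$V\subseteq\Rat^d$ be spanned by the weights of all threads contained in $H$,
whether or not they belong to $Z$. The argument allows $Z$ to be empty.

\medskip\noindent\emph{Generators.}
We claim that there are a set $G$ of at most $2d$ threads of $H$, whose weights
span $V$, and rational numbers $\lambda_\theta>0$ such that
\begin{equation}
\label{eq:gen}
  w(Z)=\sum_{\theta\in G}\lambda_\theta\,w(\theta).
\end{equation}
Choose a set $G_0$ of at most $d$ threads of $H$ whose weights form a basis of
$V$. The population $Z$ defines a flow from level $0$ to level $T$, of value at
least $1$ on every edge of $H$. If we subtract $1/d$ along each thread of $G_0$,
the flow stays non-negative. As the graph is acyclic, it decomposes into threads
of $H$ with non-negative rational coefficients. So
$w(Z)-\frac1d\sum_{\theta\in G_0}w(\theta)$ lies in the cone generated by the
weights of the threads of $H$. By Carath\'eodory's theorem, it is a combination
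of at most $d$ of them with positive rational coefficients. Adding these threads
to $G_0$ gives $G$.

\medskip\noindent\emph{Potentials.}
For each node $n$ of $H$, let $\pi(n)$ be the weight of some path of $H$ from
level $0$ to $n$. Then:
\begin{itemize}
\item[(i)] $\pi(n)=0$ at level $0$, and $\pi(n)\in V$ at level $T$;
\item[(ii)] $\pi(n)+w(e)-\pi(n')\in V$ for every edge $e$ of $H$ from $n$ to
  $n'$.
\end{itemize}
The first property is immediate. For the second, let $\omega$ be the weight of a
path of $H$ from $n'$ to level $T$. Both $\pi(n)+w(e)+\omega$ and
$\pi(n')+\omega$ are weights of threads of $H$, so their difference lies in $V$.

\medskip\noindent\emph{Snapshots.}
The \emph{snapshot} of a level $t<T$ consists of
\begin{enumerate}
\item the index $j$ with $t_j\leq t<t_{j+1}$, and the state $q_t$;
\item the number of threads of $X$ in each location at level $t$, and the total
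  weight of their prefixes up to level $t$;
\item for each $\theta\in G$, its location at level $t$ and the weight of its
  prefix up to level $t$;
\item the set of $\ell$ such that $(\ell,t)$ belongs to $H$, and the value
  $\pi(\ell,t)$ for each of them.
\end{enumerate}
By \eqref{eq:bounded}, the number of possible snapshots is at most
\[
  k\,|\B|\cdot(|X|+1)^{|L|}(M|X|+1)^d\cdot\big(|L|(M+1)^d\big)^{2d}\cdot
  \big(1+(M+1)^d\big)^{|L|},
\]
where $|\B|$ is the number of states of $\B$. This number is small. It thus
suffices to derive a contradiction from two levels $t<t'<T$ with the same
snapshot.

\medskip\noindent\emph{The cut.}
Since $P$ covers the chart, items 2 and 4 determine the set of nodes of a
level, so $S_t=S_{t'}$. By item 1, we have $t_j\leq t<t'<t_{j+1}$ for some $j$,
and in particular $j+1$ is not a switch. Delete the steps $t+1,\dots,t'$,
identify the levels $t$ and $t'$, and shift the later marks accordingly. As
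$q_t=q_{t'}$ and $C(t)=C(t')$, we obtain a shorter chart for the same skeleton.
All remaining edges keep their weights.

By item 2, the prefixes of the threads of $X$ up to $t$ can be matched, location
by location, with their suffixes from $t'$. This gives a population $X'$ of the
new chart with $w(X')=w(X)$. By item 3, each $\theta\in G$ becomes a thread
$\theta'$ of the new chart with $w(\theta')=w(\theta)$. By item 4, the two
remaining parts of $H$ fit together into a subgraph $H'$ on which $\pi$ is well
defined. Properties (i) and (ii) still hold in $H'$. Summing (ii) along a thread
shows that \emph{every thread of $H'$ has its weight in $V$}.

In $H'$, every node outside the first level has an incoming edge, and every node
outside the last level has an outgoing edge. So every node and every edge of
$H'$ lies on a thread of $H'$. Let $Y$ consist of one copy of each thread of
$H'$. Each node and firing edge of the old chart was on a thread of $X$ or in
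$H$. Hence $X'+Y$ covers the new chart.

\medskip\noindent\emph{Compensation.}
As $w(Y)\in V$, we can write $w(Y)=\sum_{\theta\in G}\mu_\theta\,w(\theta)$ with
rational $\mu_\theta$. Choose an integer $\alpha\geq1$ such that all
$\alpha\mu_\theta$ are integers. Since $\lambda_\theta>0$, we can then choose an
integer $\beta\geq1$ such that all $\beta\lambda_\theta-\alpha\mu_\theta$ are
non-negative integers. Let $Z'$ consist of $\alpha$ copies of $Y$ and
$\beta\lambda_\theta-\alpha\mu_\theta$ further copies of each $\theta'$. By
\eqref{eq:gen}, we have $w(Z')=\beta\,w(Z)$. The population $X'+Z'$ covers the
new chart, and \eqref{eq:split} gives
\[
  A\,w(X'+Z')+B(y_0+\beta y_1)=c .
\]
The new chart is feasible, which contradicts the minimality of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Take a feasible chart of small length $T$, with $P$ and $y$ as in the
definition. Choosing one thread for each node and each firing edge, we obtain a
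covering population $P_0\subseteq P$ with at most $(T+1)|L|+T$ threads. The
vector $c'=c-A\,w(P_0)$ is small, so Lemma~\ref{lem:sub} applies to $P-P_0$. It
gives $X\subseteq P-P_0$ and a small $y_0$ with $A\,w(P_0+X)+By_0=c$. Since
$P_0+X$ covers the chart, Lemma~\ref{lem:chart} shows that the parameter vector
contained in $y_0$ belongs to $\Sat(\A,\varphi)$.
\end{proof}

\subsection{Lower bound}

An exponential number of processes may be needed, even without thresholds and
without large constants.

\begin{prop}
For every $n$, there are an automaton without shared variables and a formula,
both of size polynomial in $n$, such that some run satisfies the formula and
every such run has at least $2^n$ processes.
\end{prop}

\begin{proof}
Take locations $a,b_0,\dots,b_n,c$, with $a$ initial, and unguarded rules
$a\to b_i$, $b_i\to c$ and $c\to c$. The only parameter is the number of
processes, and it is unconstrained. Let $\rho_i=\neg b_i\wedge\X b_i$, and
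consider
\[
  \F\rho_n\;\wedge\;\bigwedge_{i=1}^n\G\Big(\rho_i\Rightarrow
  \X\big(\neg\rho_i\U(\rho_{i-1}\wedge\X(\neg\rho_i\U\rho_{i-1}))\big)\Big).
\]
A step has a single target, so $\rho_i$ and $\rho_{i-1}$ never hold together.
The formula therefore forces two occurrences of $\rho_{i-1}$ after each
occurrence of $\rho_i$ and before the next one. Hence $\rho_0$ occurs at least
$2^n$ times, and each occurrence takes a new process out of $a$.

To satisfy the formula, define words $s_0=0$ and $s_i=i\,s_{i-1}s_{i-1}$. For
each letter $i$ of $s_n$ in turn, send one process along $a\to b_i\to c$. Then
loop on $c$.
\end{proof}

\section{Model checking}
\label{sec:mc}

\subsection{Polynomial-space model checking}

\begin{thm}
\label{thm:pspace}
The model-checking problem for canonical threshold automata and \LTL{} is
\PSPACE-complete.
\end{thm}

\begin{proof}
With $N=1$ and no shared variables, runs are the infinite paths of a finite
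graph. Hardness thus follows from that of \LTL{} model checking on finite
structures \cite{SC85}.

For membership, it suffices to test $\Sat(\A,\varphi)\neq\emptyset$ in
nondeterministic polynomial space. By Theorem~\ref{thm:cutoff}, we may guess $p$
with polynomially many bits. We check $p\models\RC$, which is a problem in \NP.
In every reachable configuration, the entries of $\kappa$ and $g$ are at most
$M\cdot N(p)$. So configurations and factors have polynomial size, and by
Remark~\ref{rem:guard} a step can be checked in polynomial time. We then guess
an accepting lasso in the product with $\B$, one step at a time.
\end{proof}

\subsection{Undecidability}

We now show that the assumptions of Theorem~\ref{thm:pspace} cannot be dropped.

\begin{thm}
\label{thm:undec}
The existence of a run satisfying $\G\beta\wedge\F\loc{end}$, where $\beta$ is
propositional and $\loc{end}$ is a location, is undecidable in each of the
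following cases:
\begin{enumerate}
\item only interleaving runs are considered, even if there are no shared
  variables;
\item $\beta$ may use atoms $\kappa(\ell)\geq2$, even if there are no shared
  variables;
\item the automaton need not be canonical.
\end{enumerate}
\end{thm}

\begin{proof}
We reduce from halting for two-counter machines started with zero counters
\cite{Min67}. Let the instructions be numbered $1,\dots,f$, where $1$ is
initial and $f$ halts. Every other instruction either increments a counter and
jumps, or tests a counter, decrements it if it is positive, and jumps according
to the outcome.

The automaton has \emph{control locations} $\loc{start}$, $\loc{end}$ and
$s_1,\dots,s_f$, with rules $\loc{start}\to s_1$, $s_f\to\loc{end}$ and
$\loc{end}\to\loc{end}$. It has \emph{data locations} $\loc{pool}$, $D_1$ and
$D_2$. Let $i<f$ be an instruction acting on counter $e$, and let $j$ be its
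successor after an increment or a successful decrement. We add a chain of
control locations and a chain of data locations,
\[
  s_i\to s_i^1\to s_i^2\to s_i^3\to s_i^4\to s_i^5\to s_j,
  \qquad
  \mathit{src}_i\to a_i\to b_i\to\mathit{dst}_i .
\]
Here $(\mathit{src}_i,\mathit{dst}_i)$ is $(\loc{pool},D_e)$ for an increment
and $(D_e,\loc{pool})$ for a decrement. If $i$ is a test with successor $j'$ on
zero, we also add a control location $z_i$ and rules $s_i\to z_i\to s_{j'}$. All
rules are unguarded. The initial locations are $\loc{start}$ and $\loc{pool}$,
and the number of processes is an unconstrained parameter.

The invariant $\beta$ states that exactly one control location is inhabited,
that $z_i$ implies $\neg D_e$ for each test $i$ of counter $e$, and that for
each $i<f$ the truth values of $(a_i,b_i)$ obey this table:
\[
\begin{array}{c|c|c|c|c|c|c}
 \text{control location} & s_i^1 & s_i^2 & s_i^3 & s_i^4 & s_i^5 &
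 \text{any other}\\ \hline
 (a_i,b_i) & 00,\ 10 & 10 & 10,\ 01 & 01 & 01,\ 00 & 00
\end{array}
\]

Consider any run satisfying $\G\beta$. All control processes move together,
since otherwise two control locations would be inhabited. A step along
$a_i\to b_i$ starts with $a_i$ inhabited and ends with $b_i$ inhabited. So it
takes place while the control is in $s_i^3$, and leads from $10$ to $01$. No
other rule leads from $10$ to $01$, and none leads from $01$ to $10$. The
control enters $s_i^3$ with $10$ and leaves it with $01$. Hence each traversal
of the $i$-th control chain contains exactly one step along $a_i\to b_i$.

The locations $a_i$ and $b_i$ are empty whenever the control is outside this
chain. So the only effect of the traversal on the data is to transfer $m$
processes from $\mathit{src}_i$ to $\mathit{dst}_i$, where $m\geq1$ is the
factor of that step. If all these factors are $1$, the numbers of processes in
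$D_1$ and $D_2$ follow the counters faithfully, and $\F\loc{end}$ implies that
the machine halts. Conversely, a halting computation yields an interleaving run
satisfying $\G\beta\wedge\F\loc{end}$, with one control process and a large
enough pool. It remains to force these factors to be $1$.
\begin{enumerate}
\item In an interleaving run there is nothing to do.
\item Add $\bigwedge_i\neg(\kappa(a_i)\geq2)$ to $\beta$.
\item Add shared variables $x,y,z$ and an unconstrained parameter $K$. The rules
  $a_i\to b_i$ increment $x$, the rules $s_i^3\to s_i^4$ increment $y$, and
  $\loc{start}\to s_1$ increments $z$. The rule $s_f\to\loc{end}$ receives the
  guard $z<2\wedge x<K+1\wedge y\geq K$. When it is taken, there is a single
  control process. So $y$ is the number of traversals, $x$ is the sum of their
  factors, and $x\leq K\leq y$ forces each factor to be $1$.
\end{enumerate}
In each case the run obtained from a halting computation is still allowed,
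taking for $K$ its number of traversals.
\end{proof}

\section{Resilience conditions}
\label{sec:rc}

When a property fails, one would like to know for which parameter values it
holds. This set can be computed.

\begin{thm}
\label{thm:presburger}
Given a canonical automaton $\A$ and an \LTL{} formula $\varphi$, one can
compute a Presburger formula defining $\Sat(\A,\varphi)$.
\end{thm}

\begin{proof}
Consider a skeleton, a chart and a covering population $P$. Let
$\Delta\subseteq\{0,\dots,M\}^d$ be the set of weights of the threads of $P$,
and let $x\in\Nat^\Delta$ count the threads of each weight. Define
\[
  Q(P)=\Big\{\,p \;:\; \exists x'\in\Nat^\Delta,\ x'\geq x\ \text{ and }\
  \Psi\big(\textstyle\sum_{v\in\Delta}x'(v)\,v,\ p\big)\Big\}.
\]
A Presburger formula for this set is computable from $P$ and the skeleton.
Duplicating threads of $P$ yields a covering population with any counts
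$x'\geq x$. By Lemma~\ref{lem:chart}, the set $\Sat(\A,\varphi)$ is thus the
union of all the sets $Q(P)$.

There are finitely many skeletons and finitely many sets $\Delta$. Once these
are fixed, $Q(P)$ depends only on $x$ and can only shrink when $x$ grows. By
Dickson's lemma, finitely many of the vectors $x$ that occur are minimal. So
finitely many sets $Q(P)$ already give the whole union.

To find them, enumerate all skeletons, charts and covering populations, and
maintain the union $Q$ of the sets $Q(P)$ met so far. After each addition, use
quantifier elimination to write $\RC\wedge p\notin Q$ as an existential formula.
Theorem~\ref{thm:pspace}, applied with this resilience condition, decides
whether $\Sat(\A,\varphi)\subseteq Q$. The answer is eventually positive, and we
then output $Q$.
\end{proof}

\begin{cor}
Let $\A$ be canonical and let $\varphi$ be an \LTL{} formula.
\begin{enumerate}
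\item The weakest resilience condition under which all runs satisfy $\varphi$ is
  Presburger-definable and computable.
\item If the constant terms of some thresholds of $\A$ are left unknown, it is
  decidable whether they can be given integer values such that all runs satisfy
  $\varphi$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), replace $\RC$ by true and complement $\Sat(\A,\neg\varphi)$. For (2),
write each unknown as the difference of two new parameters, not constrained by
$\RC$, and let $o$ list these. The question is expressed by the Presburger
sentence $\exists o\,\forall p\;(o,p)\notin\Sat(\A,\neg\varphi)$.
\end{proof}

In contrast, synthesis is undecidable when the coefficients of the parameters
are also unknown, already for acyclic automata and coverability
properties~\cite{Bal23}.

\section{Extension to interleaving runs}
\label{sec:ext}

Every interleaving run is a run, so a property verified by
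Theorem~\ref{thm:pspace} also holds under the interleaving semantics. By
Theorem~\ref{thm:undec}, no procedure can be complete for that semantics and all
formulas. The reduction used a formula that tells a step of factor $m$ from $m$
steps of factor $1$. We now consider formulas that cannot exploit this
difference.

\begin{defi}
The \emph{splitting} of a run replaces each step that preserves the context, of
factor $m$ say, by $m$ steps of factor $1$ along the same rule. A formula is
\emph{robust} for $\A$ if, whenever a run satisfies it, so does its splitting.
\end{defi}

\begin{thm}
\label{thm:robust}
Let $\A$ be canonical and let $\varphi$ be robust for $\A$. Then
$\Sat_1(\A,\varphi)$ is effectively Presburger-definable, and it contains a
small vector unless it is empty. Deciding its emptiness on such inputs is
\PSPACE-complete.
\end{thm}

\begin{proof}
By robustness, $p\in\Sat_1(\A,\varphi)$ if and only if $\varphi$ is satisfied by
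a run with parameters $p$ whose context-changing steps all have factor $1$. For
each switch $j$, add to $\Psi$ the equation $\bar g_j-\bar g_{j-1}=u$, where $u$
is the update of $\hat r_j$. A step that changes the context has $u\neq0$, so
the equation says exactly that its factor is $1$. The loop built in
Lemma~\ref{lem:chart} contains no such step, by (d). Hence that lemma holds for
$\Sat_1$ with the new formula $\Psi$.

The proof of Theorem~\ref{thm:cutoff} then applies unchanged. So does that of
Theorem~\ref{thm:pspace}, where we now guess steps of factor $1$ only. Its
hardness argument uses one process, in which case every formula is robust.
Finally, robustness is preserved when $\RC$ is strengthened, so the proof of
Theorem~\ref{thm:presburger} applies too.
\end{proof}

We give two sufficient conditions. A rule from $\ell$ to $\ell'$ \emph{enters} a
set $K\subseteq L$ if $\ell\notin K$ and $\ell'\in K$, and \emph{leaves} it if
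$\ell\in K$ and $\ell'\notin K$. A propositional formula is \emph{union-closed}
if it holds in $(S\cup S',C)$ whenever it holds in both $(S,C)$ and $(S',C)$.

\begin{prop}
The following formulas are robust for $\A$.
\begin{enumerate}
\item Every formula without $\mathsf X$ that is built from thresholds and from
  the disjunctions $\bigvee_{\ell\in K}\ell$ with $K$ in a family $\mathcal K$,
  provided that no rule both leaves a set of $\mathcal K$ and enters one.
\item Every formula $\chi$ of the grammar
\[
  \chi::=\alpha\mid\psi\mid\chi\wedge\chi\mid\chi\vee\chi,
  \qquad
  \psi::=\beta\mid\psi\wedge\psi\mid\G\psi\mid\F\chi,
\]
  where $\alpha$ is any propositional formula and $\beta$ is union-closed.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a step along a rule from $\ell$ to $\ell'$, between the letters $(S,C)$
and $(S',C)$. Splitting it inserts copies of the letter $(S\cup S',C)$, and
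$S\cup S'=S\cup\{\ell'\}=S'\cup\{\ell\}$.

(1) If the rule enters no set of $\mathcal K$, then $S\cup S'$ and $S$ meet the
same sets of $\mathcal K$. If it leaves none, the same is true of $S\cup S'$ and
$S'$. So splitting only repeats observations, which does not affect a formula
without $\mathsf X$.

(2) We show two claims by simultaneous induction. A formula $\chi$ that holds at
an original position still holds there after splitting. A formula $\psi$ that
holds at two consecutive original positions also holds at those inserted between
them. Propositional formulas and Boolean connectives are immediate. If $\G\psi$
holds at a position, then $\psi$ holds at all original positions from there on,
hence at all inserted ones, which gives both claims. For $\F\chi$, the first
claim follows from that for $\chi$. The second follows from the first, applied
to the later of the two positions.
\end{proof}

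The propositional formulas of \FT{} are union-closed, so the second class
contains that fragment. The first allows arbitrary nesting of until modalities.

\section{Conclusion}

For canonical threshold automata with accelerated steps, no restriction on
\LTL{} is needed for decidability. Verifying all system sizes at once has the
same complexity as model checking a single finite structure, and the set of
correct parameter values can be computed. Table~\ref{tab:summary} collects the
complexity results.

Our procedure for weakest resilience conditions relies on Dickson's lemma, and
we have not bounded the size of its output. We have also not determined the
complexity of model checking for a fixed formula.

\begin{table}[h]
\centering
\begin{tabular}{lll|l}
 Automata & Runs & Formulas & Existence of a run\\ \hline
 canonical & accelerated & \LTL & \PSPACE-complete\\
 canonical & interleaving & robust \LTL & \PSPACE-complete\\
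 canonical & interleaving & \LTL & undecidable\\
 canonical & accelerated & \LTL{} with atoms $\kappa(\ell)\geq2$ & undecidable\\
 arbitrary & accelerated & \LTL & undecidable
\end{tabular}
\caption{Deciding whether some run, for some admissible parameters, satisfies a
given formula.}
\label{tab:summary}
\end{table}

\end{document}
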